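# Balanced Causal Forest

Claude

*Autonomous unpublished manuscript*

**Abstract:** A policy evaluation is easiest to defend when individual, group, and population effects come from one estimator and add up. Causal Forests promise this, because their fine-grained estimates can be averaged. This paper asks when the averages support inference. With four or more continuous features, every forest with $o(n)$ leaves per tree that is grown independently of its estimation sample fails to be $\sqrt n$-consistent in a linear model, whatever its splitting rule. We show that the obstacle disappears when the last splits are chosen greedily to offset the imbalance accumulated in earlier leaves. The resulting estimator is still an average of leaf means and needs neither a propensity score nor a regression adjustment. Its individualized effects are asymptotically those of the undersmoothed forest it starts from. Yet its plain averages are semiparametrically efficient in every dimension, for the population and for polynomially many overlapping groups at once. Weights-based standard errors are valid at all three levels.

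# 1 Introduction

Machine learning has made it routine to ask for whom a programme works. An evaluation now typically reports an average treatment effect (ATE), group average treatment effects (GATEs), and individualized average treatment effects (IATEs). Decision makers expect these numbers to agree with each other and to come with reliable standard errors.

Lechner and Mareckova (2022, LM22 henceforth) proposed a simple way to meet both demands. One honest Causal Forest, in the tradition of Wager and Athey (2018, WA18 henceforth), estimates the IATEs from leaf means. GATEs and the ATE are averages of these estimates, and the forest weights supply the standard errors. The estimates add up by construction, and no potential outcome is extrapolated.

The difficulty is that averaging reduces variance but does not reduce the confounding left inside the leaves. The usual remedy is to add a doubly robust correction, which gives up the simple structure. This paper shows that the structure can be kept.

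Our first result locates the problem. If the trees are independent of the estimation sample, no splitting rule delivers $\sqrt n$-inference for the ATE with four or more continuous features (Theorem 1). In particular, the conclusion of Theorem 3 of LM22 fails in these dimensions.

Our main result removes the problem in every dimension. We start from any honest forest with sufficiently small leaves and refine it in one greedy pass that looks at treatments but not at outcomes. The averaged estimates are then asymptotically equivalent to the infeasible doubly robust estimator that knows all nuisance functions. This holds simultaneously for groups ranging from single leaves to the whole population (Theorems 2 and 3). The IATEs are asymptotically unchanged (Theorem 4).

The idea is as follows. Suppose the propensity score varies by $\eta$ within a leaf of $m$ observations. Confounding then shifts the imbalance of that leaf by an amount of order $m\eta$. One further split changes the imbalance by a random amount of order $\sqrt m$, which can have either sign. A rule that splits only when the sign is helpful therefore outweighs confounding when $\eta\sqrt m$ is small. For Lipschitz functions, this is the undersmoothing that IATE inference already requires, up to logarithms.

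Section 2 discusses related work and Section 3 sets out the framework. Section 4 contains the estimator and its properties. Section 5 concludes. All proofs are in Appendix A.

# 2 Literature

WA18 and Athey, Tibshirani, and Wager (2019) establish pointwise normality of honest forests. For aggregate effects, forests usually enter a doubly robust score (Chernozhukov et al., 2018). Lin and Han (2022) prove efficiency of forest imputation combined with a separate regression adjustment. Bruns-Smith, Xie, and Feller (2025) obtain efficiency for many targets from one additional ridge regression. Lechner and Mareckova (2024) compare the leading approaches and stress the value of estimates that add up.

Theorem 1 is a forest counterpart of the bias of nearest neighbour matching found by Abadie and Imbens (2006). Its geometric step is related to the lower bounds for single trees of Tan, Agarwal, and Yu (2022).

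Balancing a function space is a known route to efficient average effects (Hirshberg, Maleki, and Zubizarreta, 2019; see also Kallus, 2020). The closest result in spirit is that of Wang and Zubizarreta (2023), who show that matching for aggregate balance can be efficient. Their matches need not be close to each other, so they do not estimate IATEs.

Several recent papers connect forests with balance. Shen et al. (2025) balance features derived from a forest, and Ihlo and Behr (2026) adapt the splitting rule to confounding. Yi and Bradic (2026) let residual imbalance guide the splits and calibrate weights by quadratic programming. They prove a risk bound and consistency for stumps and additive outcomes. To our knowledge, no earlier result makes the unadjusted average of a forest efficient in arbitrary dimension.

Our rule borrows from sequential treatment assignment (Pocock and Simon, 1975), except that it chooses strata because treatments are already given. The analysis uses the approachability condition of Blackwell (1956) and the hyperbolic cosine potential of Spencer (1977), in the Hilbert space form of Pinelis (1994). The new step is to show that median splits satisfy Blackwell's condition in every direction, despite unknown confounding (Lemmas 1 to 3).

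# 3 Causal framework

## 3.1 The potential outcome model

The treatment $D$ takes values in $\{0,\dots,M-1\}$, with $M\ge2$ fixed. The potential outcomes are $Y^d$, and the features are $X\in[0,1]^p$. We fix two treatments $d\ne d'$. For a group $G\subseteq[0,1]^p$, define

$$IATE(x)=E[Y^d-Y^{d'}\mid X=x],\qquad GATE(G)=E[Y^d-Y^{d'}\mid X\in G].$$

The ATE is the GATE of the whole space.

## 3.2 Identifying assumptions

We assume that $Y=Y^D$, that the potential outcomes are independent of $D$ given $X$, and that $e_d(x)=P(D=d\mid X=x)\ge\varepsilon>0$ for every treatment. With $\mu_d(x)=E[Y\mid X=x,D=d]$, it follows that $IATE=\mu_d-\mu_{d'}$.

We also assume that $Y$ is bounded, that $Var(Y\mid X,D)\ge\varepsilon$, and that the first feature is continuously distributed.

The *estimation sample* $(X_i,D_i,Y_i)_{i\le n}$ is i.i.d. An independent *training sample* may be used to grow trees. The $\sigma$-field $\mathcal F$ is generated by the training sample, the auxiliary randomness of the trees, and $X_1,\dots,X_n$.

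For a region $U$, we write $i\in U$ if $X_i\in U$. The number of such observations is $|U|$, and $N_d(U)$ of them have treatment $d$. For groups we write $n_G=|G|$. Throughout, $L=\log n$ and $k=\lceil L^3\rceil$. The positive constants $c$ and $C$ may change from line to line.

# 4 Estimation and inference

A tree estimates $\mu_d(x)$ by the mean outcome of the estimation observations with treatment $d$ in the leaf containing $x$. An empty mean is set to zero, as implied by the weights of LM22. A forest is a convex combination of trees, so that

$$\hat\mu_d(x)=\sum_iW_{id}(x)Y_i,\qquad \widehat{IATE}=\hat\mu_d-\hat\mu_{d'},\qquad \widehat{GATE}(G)=\frac1{n_G}\sum_{j\in G}\widehat{IATE}(X_j).\tag{1}$$

The aggregated weight of observation $i$ is $w_{id}=\sum_jW_{id}(X_j)$.

## 4.1 ATE: The limits of two-sample honesty

Let $X$ be uniform, and put $t(x)=p^{-1}\sum_ax_a-1/2$. Consider two treatments, independent bounded noise, and

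$$e_1=(1+t)/2,\qquad \mu_1=t-1,\qquad \mu_0=t+1.\tag{2}$$

The effect is constant, and the raw difference in means has bias $1/(6p)$. Moreover, $E[Y\mid X]=0$, so that local centering with the true regression function changes nothing.

**THEOREM 1** In model (2), consider any forest whose trees are independent of the estimation sample and partition the cube into at most $K$ boxes. Conditionally on the trees,

$$E[\widehat{ATE}]-ATE\ge\frac{K^{-2/p}}{12p},\qquad Var(\widehat{ATE})\le\frac Cn.$$

Hence, for fixed $p\ge4$ and $K=o(n)$, $\sqrt n(\widehat{ATE}-ATE)\to+\infty$ in probability.

The error is positive with probability tending to one, so no scaling makes it standard normal. This covers the forests of LM22 when the whole estimation half is used, because their training subsample is of smaller order than $n$. Neither more trees nor a propensity penalty can help.

## 4.2 IATE: Towards a balanced estimator

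Honesty only forbids using the *outcomes* of the estimation sample to place splits. We exploit the freedom to use its treatments. The construction has three inputs:

1. A *base forest* of $B$ equally weighted trees, which may be any function of $\mathcal F$.
2. A family $\mathcal G$ of groups that includes the whole space.
3. A feature map $\varphi$ into a Hilbert space $H$, describing the functions to be balanced.

The last two inputs are fixed or depend only on the training sample. We treat each base tree and each treatment $d$ separately.

**DEFINITION 1** For a real or $H$-valued function $g$, the *imbalance* of a node $U$ is

$$I_U(g)=\frac{|U|}{N_d(U)}\sum_{i\in U,\,D_i=d}g(X_i)-\sum_{i\in U}g(X_i),$$

with $I_U(g)=0$ if $N_d(U)=0$. If $U$ has children $U'$ and $U''$, splitting it changes the imbalance by

$$F_U(g)=I_{U'}(g)+I_{U''}(g)-I_U(g).$$

Below each base leaf $A$ with $|A|\ge k$, consider repeated median splits along the first feature. Put $k_j=|A|2^{-j}$. Nodes at level $j$ contain $\lfloor k_j\rfloor$ or $\lceil k_j\rceil$ observations. Let $J$ be the last level with $k_J\ge k$.

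**DEFINITION 2** Let $g$ be a real function and let $\rho>0$ be a tuning parameter. For $j=0,\dots,J$, the partition $\Pi_j$ is obtained by growing $A$ to level $j$ and splitting each node $U$ of that level once more if $F_U(g)<0$. The *refinement of $A$ against $g$* gives weight $\delta_j=\rho\sqrt{k_j}$ to $\Pi_j$ and the remaining weight to the unsplit leaf. Its imbalance for a function $f$ is

$$Z_A(f)=\Big(1-\sum_j\delta_j\Big)I_A(f)+\sum_j\delta_j\sum_{U\in\Pi_j}I_U(f).$$

Note that $\sum_j\delta_j\le4\rho\sqrt{|A|}$, which will tend to zero.

Now visit the leaves $A_1,A_2,\dots$ of the tree in an order determined by $\mathcal F$. Keep the running totals

$$S_{G,t}=\sum_{s\le t,\ A_s\subseteq G}Z_{A_s}(\varphi),\qquad n_{G,t}=\sum_{s\le t,\ A_s\subseteq G}|A_s|.$$

Let $\omega>0$ bound the distances $\|\varphi(X_i)-\varphi(X_j)\|$ within leaves, and put $b_G=\omega L\sqrt{n_G}$. Groups without observations are ignored.

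**DEFINITION 3** The *Balanced Causal Forest* refines $A_t$ against $g_t=\langle\theta_t,\varphi\rangle$, where

$$\theta_t=\sum_{G\supseteq A_t}\exp\Big(-\frac{2n_{G,t}}{n_G}\Big)\,\frac{\sinh(\|S_{G,t-1}\|/b_G)}{b_G\|S_{G,t-1}\|}\,S_{G,t-1}.$$

Terms with $S_{G,t-1}=0$ are zero. The estimate $\hat\mu_d(x)$ averages the resulting leaf means, first with the weights of Definition 2 and then over the base trees.

With a single group, the rule is simply to make a split if its change in imbalance points against the running total. In all cases, $\hat\mu_d$ is a convex combination of ordinary trees that refine the base trees. Its weights are non-negative and do not involve the estimation outcomes. All effects are computed from (1).

## 4.3 Properties

**ASSUMPTION 1** For deterministic sequences $m,\eta,\omega,\zeta,\rho$, the following hold on an $\mathcal F$-measurable event whose probability tends to one.

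a) $B$ and the number of groups are bounded by a fixed power of $n$. Every base leaf lies either inside or outside each group.

b) Every base leaf contains between $k$ and $m$ estimation observations.

c) For every treatment, $\mu_d=\langle f_d,\varphi\rangle+r_d$ with $\|f_d\|\le C_0$. Any two observations in a common base leaf satisfy

$$|e_d(X_i)-e_d(X_j)|\le\eta,\qquad\|\varphi(X_i)-\varphi(X_j)\|\le\omega,\qquad|r_d(X_i)-r_d(X_j)|\le\zeta.$$

d) $\eta L^2\le\rho\le1/(L^2\sqrt m)$.

Part d) is the undersmoothing condition. It can be met whenever $\eta\sqrt m\le L^{-4}$, and its upper end is a choice of $\rho$ that does not require knowing $\eta$. The remainder $r_d$ allows the feature map to be misspecified.

**THEOREM 2** Under Assumption 1, with probability tending to one, simultaneously for all treatments and all $G\in\mathcal G$,

$$\Big\|\sum_{i\in G}(w_{id}-1)\varphi(X_i)\Big\|\le CL^2\omega\sqrt{n_G},\tag{3}$$

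$$\Big|\sum_{i\in G}(w_{id}-1)\mu_d(X_i)\Big|\le CL^2\big(\omega+\zeta+\zeta\rho\sqrt{n_G}\big)\sqrt{n_G}.\tag{4}$$

The constant depends neither on $p$, nor on the distribution of the features, nor on the base splitting rule.

Without refinement, the sum in (3) can grow like $\eta\omega n_G$, because the biases of the leaves add up. The greedy pass eliminates this linear growth.

## 4.4 GATE and ATE

Let $\xi_i=Y_i-\mu_{D_i}(X_i)$ and $\hat\xi_i=Y_i-\hat\mu_{D_i}(X_i)$. The infeasible doubly robust score and its weights-based counterpart are

$$\Gamma_i=IATE(X_i)+\Big(\frac{1(D_i=d)}{e_d(X_i)}-\frac{1(D_i=d')}{e_{d'}(X_i)}\Big)\xi_i,\qquad\hat\Gamma_i=\widehat{IATE}(X_i)+(w_{id}-w_{id'})\hat\xi_i.$$

The latter is used only for the standard error,

$$\widehat{se}(G)^2=n_G^{-2}\sum_{i\in G}\big(\hat\Gamma_i-\widehat{GATE}(G)\big)^2.$$

**THEOREM 3** Let Assumption 1 hold, and let $L^2(\omega+\zeta+\zeta\rho\sqrt n)\to0$. Then

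$$\max_{G\in\mathcal G}\sqrt{n_G}\,\Big|\widehat{GATE}(G)-\frac1{n_G}\sum_{i\in G}\Gamma_i\Big|\to_p0.\tag{5}$$

For every sequence of groups $G\in\mathcal G$ chosen independently of the estimation sample with $nP(X\in G)\to\infty$,

$$\frac{\widehat{GATE}(G)-GATE(G)}{\widehat{se}(G)}\to N(0,1),\qquad\frac{n_G\,\widehat{se}(G)^2}{Var(\Gamma\mid X\in G)}\to_p1.$$

The variance is the efficiency bound of Hahn (1998). It refers to the estimation sample, and also to the total sample if the training sample is of size $o(n)$.

There are two natural choices of $\varphi$. If it is a kernel feature map and $\mu_d$ belongs to the associated function space, then $\zeta=0$. Alternatively, $\varphi$ may collect the outcome predictions of any learner fitted on the training sample. Then $\zeta$ is at most twice the learner's uniform error. For $\rho=\eta L^2$, the requirement on $\zeta\rho$ becomes a product-rate condition of the kind used in double machine learning.

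Some alignment between groups and leaves is unavoidable. No method with non-negative weights can satisfy a bound like (3) for a continuum of thresholds.

**PROPOSITION 1** Let $X$ have a bounded density. For each $j$, let $W_{ij}\ge0$ be arbitrary data-dependent weights on the observations with $D_i=d$, with $\sum_iW_{ij}=1$. Define

$$\Lambda=\sup_{G,f}\Big|\sum_{j\in G}\Big(\sum_iW_{ij}f(X_i)-f(X_j)\Big)\Big|,$$

where $G$ ranges over the cube and the sets $\{x_a>z\}$, and $f$ ranges over $x_1,\dots,x_p$ and $\|x\|^2$. Then $P(\Lambda\ge cn^{1-2/p})\ge1/2$ for large $n$. In particular, $\Lambda$ is not $o_p(\sqrt n)$ if $p\ge4$.

## 4.5 Inference for the IATE

Fix $x$ and put $W_i=W_{id}(x)-W_{id'}(x)$. Let $W^0_i$ and $\widehat{IATE}^0(x)$ be the corresponding quantities for the base forest. The number $v=\|W^0\|_2$ is the order of its conditional standard deviation. Let $h$ bound $|\mu_d(X_i)-\mu_d(x)|$ over both treatments and all observations that share a base leaf with $x$.

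**THEOREM 4** Let the conditions of Theorem 3 hold, and let $(h+\max_i|W_i^0|+\rho L)/v\to_p0$. Then

$$\widehat{IATE}(x)-\widehat{IATE}^0(x)=o_p(v),\qquad\frac{\widehat{IATE}(x)-IATE(x)}{(\sum_iW_i^2\hat\xi_i^2)^{1/2}}\to N(0,1).$$

The conditions on $h$ and $\max_i|W_i^0|$ are the usual bias and Lindeberg conditions for the base forest. Efficient aggregation thus costs nothing at the individual level, to first order.

## 4.6 Implementation

All conditions can be met together in every fixed dimension. Start each tree from a grid of at most $n/(2m)$ congruent cubes, possibly a single cube. Let $\mathcal G$ consist of polynomially many unions of grid cells, for example all boxes with corners on the grid.

**DEFINITION 4** Fix $\alpha\in(0,1/2)$ and an integer $R\ge p$. A tree is *regular* if, below the grid, (1) it splits exactly the nodes with more than $m$ estimation observations, (2) each split leaves at least a share $\alpha$ of them on each side, and (3) every feature is used in any $R$ consecutive splits along a branch.

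Part (3) is a deterministic version of the random-split condition of WA18. Within these limits, any criterion computed from the training sample may be used.

Let $\varphi$ be the feature map of a product of univariate Matérn kernels of Sobolev order $s>1/2$. Then $H$ is the Sobolev space of mixed smoothness $s$. For $s=1$, the kernel is $\exp(-\|x-x'\|_1)$, and each feature needs to be differentiated at most once.

**COROLLARY 1** Let $p$ be fixed, and let the density of $X$ be bounded above and away from zero. Let every $e_d$ be Hölder continuous of some positive order, and let every $\mu_d$ belong to $H$. There is $\gamma_0>0$ such that the following holds for $0<\gamma<\gamma_0$, $m=\lfloor n^\gamma\rfloor$, and $\rho=m^{-1/2}L^{-p-2}$. For every base forest of polynomially many regular trees, the conclusions of Theorems 2 and 3 hold, as do those of Theorem 4 at every fixed $x$.

With uniform features, Lipschitz $e_d$ and $\mu_d$, and cyclic median splits, one may take $\gamma_0=2/(p+2)$.

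The space $H$ contains the isotropic Sobolev space of order $sp$. Every outcome smoothness above $p/2$ is therefore covered by some $s$. This threshold cannot be lowered while the order of the propensity score remains arbitrary: Robins et al. (2009) show that a potential outcome mean is not uniformly $\sqrt n$-estimable when the two Hölder orders sum to less than $p/2$.

# 5 Conclusion

A single forest of leaf means can provide valid inference for individualized effects and efficient inference for group and population effects, with all estimates adding up exactly. Beyond three continuous features, this is impossible for trees that ignore the estimation sample. It becomes possible in every dimension once the last splits respond to the observed treatments.

The results have limits. They are asymptotic, and the logarithmic factors are not tuning advice. The refinements differ across treatments, and the groups must be aligned with the leaves. Finally, the base forest must resolve the propensity score in every leaf. The refinement removes the bias that accumulates under aggregation, but it does not improve the convergence rate of the IATEs.

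# References

Abadie, A., and G. Imbens (2006): Large sample properties of matching estimators for average treatment effects. *Econometrica*, 74.

Athey, S., J. Tibshirani, and S. Wager (2019): Generalized random forests. *Annals of Statistics*, 47.

Blackwell, D. (1956): An analog of the minimax theorem for vector payoffs. *Pacific Journal of Mathematics*, 6.

Bruns-Smith, D., Z. Xie, and A. Feller (2025): Ridge boosting is both robust and efficient. arXiv:2510.22083.

Chernozhukov, V., et al. (2018): Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal*, 21.

Hahn, J. (1998): On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica*, 66.

Hirshberg, D., A. Maleki, and J. Zubizarreta (2019): Minimax linear estimation of the retargeted mean. arXiv:1901.10296.

Hoeffding, W. (1963): Probability inequalities for sums of bounded random variables. *JASA*, 58.

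Ihlo, N., and M. Behr (2026): Splitting the difference: Interpretable causal forests for treatment effect heterogeneity and bias. arXiv:2609.16971.

Kallus, N. (2020): Generalized optimal matching methods for causal inference. *JMLR*, 21.

Lechner, M., and J. Mareckova (2022): Modified Causal Forest. arXiv:2209.03744.

Lechner, M., and J. Mareckova (2024): Comprehensive causal machine learning. arXiv:2405.10198.

Lin, Y., and Y. Jeon (2006): Random forests and adaptive nearest neighbors. *JASA*, 101.

Lin, Z., and F. Han (2022): On regression-adjusted imputation estimators of the average treatment effect. arXiv:2212.05424.

Pinelis, I. (1994): Optimum bounds for the distributions of martingales in Banach spaces. *Annals of Probability*, 22.

Pocock, S., and R. Simon (1975): Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. *Biometrics*, 31.

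Robins, J., E. Tchetgen Tchetgen, L. Li, and A. van der Vaart (2009): Semiparametric minimax rates. *Electronic Journal of Statistics*, 3.

Shen, A., et al. (2025): Forest kernel balancing weights: Outcome-guided features for causal inference. arXiv:2512.11751.

Spencer, J. (1977): Balancing games. *Journal of Combinatorial Theory B*, 23.

Tan, Y. S., A. Agarwal, and B. Yu (2022): A cautionary tale on fitting decision trees to data from additive models. *AISTATS*.

Wager, S., and S. Athey (2018): Estimation and inference of heterogeneous treatment effects using random forests. *JASA*, 113.

Wang, Y., and J. Zubizarreta (2023): Large sample properties of matching for balance. *Statistica Sinica*, 33.

Yi, F., and J. Bradic (2026): Balance-guided forest for causal effect estimation. arXiv:2611.05723.

# Appendix A: Theoretical proofs

## Appendix A.1: Proofs for Theorem 1

The bias of a forest is the average bias of its trees, and its standard deviation is at most their average standard deviation. It suffices to consider one tree, for which

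$$n\widehat{ATE}=\sum_A|A|\big(\bar Y_1(A)-\bar Y_0(A)\big).$$

Let a leaf $A$ have volume $\lambda>0$ and side lengths $h_a$. Let $\bar t$ and $\sigma^2$ be the mean and variance of $t(X)$ on $A$, and let $\bar e_d$ be the mean of $e_d(X)$. By the inequality of arithmetic and geometric means,

$$\sigma^2=\frac1{12p^2}\sum_ah_a^2\ge\frac{\lambda^{2/p}}{12p}.$$

The conditional means $y_d=E[Y\mid X\in A,D=d]$ are

$$y_1=\bar t-1+\frac{\sigma^2}{2\bar e_1},\qquad y_0=\bar t+1-\frac{\sigma^2}{2\bar e_0}.$$

Put $a_d=E[|A|\,1(N_d(A)>0)]=E[|A|(1-(1-\bar e_d)^{|A|})]$. Then $n\lambda\bar e_d\le a_d\le n\lambda$. Also, $a_1-a_0$ has the sign of $\bar e_1-\bar e_0=\bar t$. Since $ATE=-2$, the contribution of $A$ to $n$ times the bias is

$$a_1y_1-a_0y_0+2n\lambda=(a_1-a_0)\bar t+(2n\lambda-a_0-a_1)+\frac{\sigma^2}2\Big(\frac{a_1}{\bar e_1}+\frac{a_0}{\bar e_0}\Big)\ge n\lambda\sigma^2.$$

Jensen's inequality gives $\sum_A\lambda^{1+2/p}\ge K^{-2/p}$, which proves the bias bound.

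For the variance, fix $d$ and condition on all counts $|A|$. The leaves are then independent. As $\bar e_d\ge1/4$, the mean squared deviation of $\bar Y_d(A)$ from $y_d$ is at most $CE[1/(1+N_d(A))]\le C/|A|$. The conditional variance of $\sum_A|A|\bar Y_d(A)$ is thus at most $Cn$.

Its conditional mean is $\sum_Ay_d|A|(1-(1-\bar e_d)^{|A|})$, which changes by at most $C$ when one $X_i$ changes. By the Efron–Stein inequality, this mean also has variance at most $Cn$. The last claim of the theorem follows from Chebyshev's inequality. ∎

## Appendix A.2: Proofs for Theorem 2

We condition on $\mathcal F$, work on the event of Assumption 1, and take $n$ large. Fix a treatment $d$. Its indicators are independent, with probabilities $e_i=e_d(X_i)\in[\varepsilon,1-\varepsilon]$.

For a fixed real function $g$ and a node $U$ within a base leaf, let $\bar g_U$ and $s_U^2$ be the mean and variance of the values $g_i=g(X_i)$, $i\in U$. Define

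$$V(U)=\sum_{i\in U}|g_i-\bar g_U|,\qquad\Delta_U=\bar g_{U'}-\bar g_{U''}.$$

The first lemma bounds the effect of confounding. The second bounds from below what a split can achieve.

**LEMMA 1** If $u=|U|\ge2$, then $|E[I_U(g)]|\le(2\eta/\varepsilon)V(U)$.

**Proof:** Write $I_U(g)=\sum_{i\in U}a_i(g_i-\bar g_U)$, where $a_i=u\,1(D_i=d)/N_d(U)$ and $0/0=0$. For $i\ne j$, let $N$ count the observations with treatment $d$ in $U$ other than $i$ and $j$. Then

$$E[a_i]=u\,e_i(1-e_j)E\frac1{1+N}+u\,e_ie_jE\frac1{2+N}.$$

Hence $E[a_i]-E[a_j]=u(e_i-e_j)E[1/(1+N)]$. The count $N$ stochastically dominates a binomial variable with parameters $u-2$ and $\varepsilon$, so $E[1/(1+N)]\le1/((u-1)\varepsilon)$. Thus the $E[a_i]$ differ by at most $2\eta/\varepsilon$. The claim follows because the $g_i-\bar g_U$ sum to zero. ∎

**LEMMA 2** There are $c,u_0>0$, depending only on $\varepsilon$, such that a median split of a node with $u=|U|\ge u_0$ and $\eta\sqrt u\le c$ satisfies

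$$E|F_U(g)|\ge c\big(\sqrt u\,|\Delta_U|+s_U\big).$$

**Proof:** We may assume $s_U>0$. Suppose first that all $e_i$ equal some $e$. Let the children have sizes $u',u''$ and treatment counts $N',N''$. Let $Q$ be the difference between the two children in the mean of $g$ among the observations with treatment $d$. If both counts are positive, direct calculation gives

$$F_U(g)=\frac{u'N''-u''N'}{N'+N''}\,Q.\tag{6}$$

The numerator has mean zero and variance $e(1-e)u'u''u$. By the Berry–Esseen and Chebyshev inequalities, the following event has probability at least $1/2$ for large $u_0$: the first factor in (6) is at least $c\sqrt u$ in absolute value, and both $N'/u'$ and $N''/u''$ lie in $[\varepsilon/2,1-\varepsilon/2]$.

Condition on counts in this event. The two treatment groups are independent simple random samples from the children. Therefore, $Q$ has mean $\Delta_U$ and variance at least $c(s_{U'}^2+s_{U''}^2)/u$. Since $s_U^2\le s_{U'}^2+s_{U''}^2+\Delta_U^2$,

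$$E[Q^2]\ge c(\Delta_U^2+s_U^2/u).$$

Expectations of convex functions of a sample sum are no larger without replacement than with replacement (Hoeffding, 1963, Theorem 4). The fourth central moment of the $g_i$ in $U'$ is at most $u's_{U'}^4$. The fourth central moment of the sample mean in $U'$ is thus at most

$$\frac{3s_{U'}^4}{N'^2}+\frac{u's_{U'}^4}{N'^3}\le\frac{Cs_U^4}{u^2}.$$

The same holds for $U''$, so $E[Q^4]\le C(\Delta_U^2+s_U^2/u)^2$. Applying the Paley–Zygmund inequality to $Q^2$ and using (6) yields

$$P\big(|F_U(g)|\ge c_1(\sqrt u\,|\Delta_U|+s_U)\big)\ge c_2.$$

For unequal $e_i$, the Kullback–Leibler divergence of the treatment indicators from a law with equal probabilities is at most $Cu\eta^2$. By Pinsker's inequality, the displayed probability falls by at most $C\eta\sqrt u\le c_2/2$. ∎

**LEMMA 3** For every fixed real function $g$, the refinement of a base leaf $A$ against $g$ satisfies $E[Z_A(g)]\le0$.

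**Proof:** A node $U$ of level $j$ contributes to the imbalance of $\Pi_j$ the amount

$$\min\{I_U,\ I_{U'}+I_{U''}\}=\tfrac12I_U+\tfrac12(I_{U'}+I_{U''})-\tfrac12|F_U|.$$

Thus, $Z_A(g)$ is a convex combination of the imbalances of non-random partitions of $A$, minus $\frac12\sum_j\delta_j\sum_{U\text{ at level }j}|F_U(g)|$. Every partition of $A$ satisfies $\sum_UV(U)\le2V(A)$. Lemma 2 applies at all levels up to $J$, because $|U|\ge k$ and $\eta\sqrt m\le L^{-4}$. Also, $\delta_j\ge\rho\sqrt{|U|/2}$ at level $j$. Lemmas 1 and 2 therefore give

$$E[Z_A(g)]\le C\eta V(A)-c\rho\sum_{j\le J}\ \sum_{U\text{ at level }j}\big(|U||\Delta_U|+\sqrt{|U|}\,s_U\big).$$

The triangle inequality gives $V(U)\le V(U')+V(U'')+|U||\Delta_U|$. At level $J$ we have $|U|\le2k$, so that $V(U)\le|U|s_U\le\sqrt{2k}\sqrt{|U|}\,s_U$. Iterating from $A$ down to level $J$ shows that the double sum is at least $V(A)/\sqrt{2k}$. Hence

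$$E[Z_A(g)]\le\big(C\eta-c\rho/\sqrt k\big)V(A).$$

This is non-positive for large $n$, because $\rho\ge\eta L^2$ and $\sqrt k=O(L^{3/2})$. ∎

**LEMMA 4** Fix $q\ge2$. For each base leaf $A$, there is an event $\mathcal E_A$ that depends only on the treatments in $A$ and has probability at least $1-n^{-q}$. On this event, every node $U$ of levels $0,\dots,J+1$ satisfies

$$\big||U|/N_d(U)-1/e_i\big|\le C/L\quad\text{for all }i\in U.\tag{7}$$

Moreover, whichever splits are chosen,

$$\|Z_A(\varphi)\|\le\omega L\sqrt{|A|},\quad|I_A(r_d)|\le C\zeta\sqrt{|A|L},\quad|Z_A(r_d)-I_A(r_d)|\le C\zeta\rho|A|L^{3/2}.\tag{8}$$

**Proof:** Independent centred Hilbert space variables with norms at most $a_i$ have a sum whose norm exceeds $z$ with probability at most $2\exp(-z^2/(2\sum_ia_i^2))$ (Pinelis, 1994). Apply this to

$$N_d(U),\qquad\sum_{i\in U}1(D_i=d)\big(\varphi(X_i)-\bar\varphi_U\big),$$

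and to the same sum with $r_d$ in place of $\varphi$. The mean of the second sum has norm at most $\eta\omega|U|\le\omega\sqrt{|U|}$, and likewise for $r_d$ with $\zeta$. A union bound over at most $2n$ nodes gives an event $\mathcal E_A$ on which the three sums are within $C\sqrt{|U|L}$ times $1$, $\omega$, and $\zeta$ of their means.

As $|U|\ge k/3$ and $\eta\le1/L$, this proves (7). It also gives $\|I_U(\varphi)\|\le C\omega\sqrt{|U|L}$. The partition $\Pi_j$ has at most $2^{j+1}$ nodes, and $J\le CL$. Therefore,

$$\|Z_A(\varphi)-I_A(\varphi)\|\le C\sum_j\rho\sqrt{k_j}\,2^j\omega\sqrt{k_jL}\le C\omega\rho|A|L^{3/2}.$$

The same bounds hold for $r_d$ with $\zeta$. Finally, $\rho\sqrt{|A|}\le L^{-2}$ implies $\|Z_A(\varphi)\|\le C\omega\sqrt{|A|L}\le\omega L\sqrt{|A|}$. ∎

**Proof of Theorem 2:** Fix a base tree and define the potential

$$\Phi_t=\sum_{G\in\mathcal G}\exp(-2n_{G,t}/n_G)\cosh(\|S_{G,t}\|/b_G).$$

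The function $\Psi(y)=\cosh\|y\|$ has gradient $\sinh(\|y\|)\,y/\|y\|$, and its Hessian has operator norm at most $\Psi(y)$. For $\|z\|\le1$, Taylor's formula gives

$$\Psi(y+z)\le(1+2\|z\|^2)\Psi(y)+\langle\nabla\Psi(y),z\rangle.$$

For $G\supseteq A_t$, take $y=S_{G,t-1}/b_G$ and $z=Z_{A_t}(\varphi)/b_G$. On $\mathcal E_{A_t}$, (8) gives $\|z\|^2\le|A_t|/n_G\le1$. The factor $1+2\|z\|^2$ is absorbed by the change in the exponential. By the definition of $\theta_t$,

$$\Phi_t\le\Phi_{t-1}+\langle\theta_t,Z_{A_t}(\varphi)\rangle=\Phi_{t-1}+Z_{A_t}(g_t)\quad\text{on }\mathcal E_{A_t}.$$

The function $g_t$ depends only on the treatments in earlier leaves, which are independent of those in $A_t$. By Lemma 3, $Z_{A_t}(g_t)$ has non-positive conditional mean. It also always satisfies $|Z_{A_t}(g_t)|\le n\omega\|\theta_t\|\le n\Phi_{t-1}$. Hence

$$E[\Phi_t1(\mathcal E_{A_t})\mid\text{earlier leaves}]\le(1+n^{1-q})\Phi_{t-1}.$$

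There are at most $n$ leaves, and $\Phi_0$ is the number of groups. The final potential, multiplied by the indicator of all events $\mathcal E_A$, thus has expectation at most $3\Phi_0$. By Markov's inequality, with probability at least $1-4n^{1-q}$, all these events occur and the final potential is at most $n^q\Phi_0$. In that case, every final total satisfies $\|S_G\|\le CLb_G$.

Choose $q$ large enough for a union bound over all trees and treatments. By (7), no node lacks treatment $d$. The sum in (3) is therefore the average of the final totals $S_G$ over the trees. This proves (3).

For the remainder, the variables $I_A(r_d)1(\mathcal E_A)$ are independent across the leaves of a tree. They are bounded as in (8). By Lemma 1, their means are at most $\zeta|A|(C\eta+n^{-q})$ in absolute value. Hoeffding's inequality, the last part of (8), and $\eta\le\rho$ give

$$\Big|\sum_{A\subseteq G}Z_A(r_d)\Big|\le C\zeta\big(L\sqrt{n_G}+\rho L^{3/2}n_G\big)$$

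for all trees, treatments, and groups, with probability tending to one. Averaging over the trees and combining with (3) and $\|f_d\|\le C_0$ proves (4). ∎

## Appendix A.3: Proofs for Theorem 3 and Proposition 1

**Proof of Theorem 3:** We work on the event of the preceding proof, which is determined by $\mathcal F$ and the treatments. No leaf crosses the boundary of a group, so $\sum_{j\in G}\hat\mu_d(X_j)=\sum_{i\in G}w_{id}Y_i$. Put $w^*_{id}=1(D_i=d)/e_d(X_i)$. Then

$$\sum_{i\in G}w_{id}Y_i-\sum_{i\in G}\big(\mu_d(X_i)+w_{id}^*\xi_i\big)=\sum_{i\in G}(w_{id}-1)\mu_d(X_i)+\sum_{i\in G}(w_{id}-w^*_{id})\xi_i.$$

By (4), the first sum on the right is $o(\sqrt{n_G})$, uniformly in $G$. By (7), $\max_i|w_{id}-w_{id}^*|\le C/L$. Given $\mathcal F$ and the treatments, the weights are fixed and the $\xi_i$ are independent, centred, and bounded. Hoeffding's inequality thus bounds the second sum by $C\sqrt{n_G/L}$ for all groups, with probability tending to one. Subtracting the identities for $d$ and $d'$ proves (5).

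For each $j$, the weights $W_{id}(X_j)$ sum to one and are at most $C/k$. They are supported on observations that share a base leaf with $X_j$. Another application of Hoeffding's inequality gives, with probability tending to one,

$$\max_{j,d}|\hat\mu_d(X_j)-\mu_d(X_j)|\le C\big(\omega+\zeta+\sqrt{L/k}\big)\to0.\tag{9}$$

Consequently, $\max_i|\hat\Gamma_i-\Gamma_i|\to_p0$.

Given the training sample and the membership indicators of $G$, the $\Gamma_i$ with $i\in G$ are i.i.d. and bounded. Their mean is $GATE(G)$, and their variance is at least $\varepsilon$. As $n_G\to_p\infty$, the Lindeberg theorem and the law of large numbers apply to them. Together with (5) and the uniform convergence of the $\hat\Gamma_i$, this proves the remaining claims. ∎

**Proof of Proposition 1:** We have

$$\|X_i-X_j\|^2=\|X_i\|^2-\|X_j\|^2-2\sum_a\int_0^11(X_{ja}>z)\,(X_{ia}-X_{ja})\,dz.$$

Multiplying by $W_{ij}$ and summing yields

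$$\sum_{i,j}W_{ij}\|X_i-X_j\|^2\le(2p+1)\Lambda.$$

With probability tending to one, at least $\varepsilon n/2$ observations have $D_j\ne d$. These have $W_{jj}=0$. The expected number of observations with a neighbour within distance $c_1n^{-1/p}$ is at most $Cc_1^pn$. For small $c_1$, this number is below $\varepsilon n/4$ with probability at least $3/4$. On both events, the left side is at least $(\varepsilon/4)c_1^2n^{1-2/p}$. ∎

## Appendix A.4: Proofs for Theorem 4 and Corollary 1

**Proof of Theorem 4:** By (7), the weights of a leaf mean in $\Pi_j$ have Euclidean norm at most $C/\sqrt{k_j}$. The same bound holds for the unsplit leaf. Hence

$$\|W-W^0\|_2\le C\max_A\sum_j\delta_j/\sqrt{k_j}\le C\rho L=o_p(v).$$

It follows that $\|W\|_2/v\to_p1$ and $\max_i|W_i|/v\to_p0$.

Condition on $\mathcal F$ and the treatments. Both estimators have conditional bias at most $2h=o_p(v)$. The difference of their noise terms has conditional variance at most $C\|W-W^0\|_2^2$. This proves the first claim.

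The conditional variance of $\sum_iW_i\xi_i$ is of order $v^2$, and the Lindeberg condition holds. The sum $\sum_iW_i^2\xi_i^2$ is unbiased for this variance, and its own conditional variance is at most $C\|W\|_2^2\max_iW_i^2=o_p(v^4)$. By (9), replacing $\xi_i$ with $\hat\xi_i$ changes the sum by $o_p(v^2)$. Slutsky's lemma completes the proof. ∎

**Proof of Corollary 1:** Boxes form a Vapnik–Chervonenkis class. With probability tending to one, all boxes $U$ therefore satisfy

$$\big||U|-nP(U)\big|\le C\big(\sqrt{nP(U)L}+L\big).$$

On this event, every grid cell contains more than $m$ observations, and every leaf contains between $\alpha m$ and $m$. Each node has $|U|/(nP(U))=1+O(\sqrt{L/m})$. By the density bounds, each child retains at least a fixed share $\alpha'\in(0,\alpha]$ of the volume of its parent. Each split thus multiplies one side length by at most $1-\alpha'$.

Let the grid cells have volume $\lambda_0$. Every leaf lies at least $\log(n\lambda_0/(2m))/\log(1/\alpha)$ levels below the grid. Put

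$$\kappa=\frac{\log(1/(1-\alpha'))}{R\log(1/\alpha)}\le\frac1p.$$

All leaves then have diameter at most

$$C\lambda_0^{1/p}\big(m/(n\lambda_0)\big)^\kappa\le C(m/n)^\kappa.$$

The map $\varphi$, and hence every $\mu_d$, is Hölder continuous. Let $a>0$ be a Hölder exponent common to $\varphi$ and the $e_d$. We may take $\zeta=0$, and $\eta,\omega,h$ of order $n^{-a\kappa(1-\gamma)}$. Define $\gamma_0$ by $\gamma_0/2=a\kappa(1-\gamma_0)$. For $\gamma<\gamma_0$, these three quantities are smaller than $m^{-1/2}$ by a power of $n$. Assumption 1 and the condition of Theorem 3 follow.

It remains to bound $v$ from below, for which we use the argument of Lin and Jeon (2006). An observation that shares a leaf with $x$ lies in the region $\{y:\prod_j|y_j-x_j|\le Cm/n\}$. This region has probability $O((m/n)L^{p-1})$. Only $O_p(mL^{p-1})$ base weights are therefore non-zero. As their absolute values sum to two, the Cauchy–Schwarz inequality gives

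$$1/v=O_p\big(\sqrt m\,L^{(p-1)/2}\big).$$

Together with $\max_i|W_i^0|\le C/m$, the bound on $h$, and the choice of $\rho$, this verifies the condition of Theorem 4.

With uniform features and cyclic median splits, each split halves a side up to a factor $1+O(\sqrt{L/m})$. There are $O(L)$ levels, so the diameter bound holds with $\kappa=1/p$. For Lipschitz $e_d$ and $\mu_d$, both $\eta$ and $h$ are $O((m/n)^{1/p})$, while $\omega$ remains polynomially small. The requirement becomes $\gamma/2<(1-\gamma)/p$, that is, $\gamma<2/(p+2)$. ∎
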